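\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=430pt]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Spectral inequalities via Rolle's theorem]
{Spectral inequalities for Schr\"odinger operators on the line via Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of the spectral inequalities of Malinnikova and Zhu for one-dimensional Schr\"odinger operators with rough growing potentials. It covers thick sets, generalized thick sets, and sets of positive measure, with the same exponents. For thick sets it also removes the assumption of sub-exponential growth. A function that is small on the sensor set acquires many zeros when we add a small oscillating function of bounded spectrum, and Rolle's theorem then bounds the sum. No complex analysis, elliptic equations in the plane, or exponential decay estimates are needed.
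\end{abstract}

\maketitle

\section{Introduction}
Consider the operator $H=-\partial_x^2+V(x)$ in $L^2(\R)$, where $V\ge0$ is locally integrable, and let $P_\lambda$ be its spectral projection for the interval $[0,\lambda]$. When $V$ tends to infinity at infinity, $\Ran P_\lambda$ consists of the linear combinations of eigenfunctions with eigenvalues at most $\lambda$.

A measurable set $\omega\subset\R$ is \emph{thick} if, for some $a>0$ and $0<\delta\le1$,
\begin{equation}\label{thick}
|\omega\cap I|\ge\delta|I|\quad\text{for every interval $I$ with $|I|=a$.}
\end{equation}
By the Logvinenko--Sereda theorem, whose sharp quantitative form is due to Kovrijkine \cite{K01}, a band-limited function is controlled by its restriction to a thick set. The counterpart for $H$ is the \emph{spectral inequality}
\begin{equation}\label{spec}
\|\phi\|_{L^2(\R)}\le e^{C\lambda^\kappa}\|\phi\|_{L^2(\omega)},\qquad \phi\in\Ran P_\lambda .
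\end{equation}

Malinnikova and Zhu \cite{MZ25} established \eqref{spec} for potentials that are restricted in size but have no regularity. They assume that
\begin{equation}\label{weights}
\Phi(|x|)\le V(x)\le\Psi(|x|),
\end{equation}
where $\Phi,\Psi:[0,\infty)\to(0,\infty)$ increase strictly to infinity. The model case is
\begin{equation}\label{power}
c_1(1+|x|)^{\beta_1}\le V(x)\le c_2(1+|x|)^{\beta_2},\qquad c_1,c_2,\beta_1,\beta_2>0 .
\end{equation}
In this note we prove their three theorems by an elementary argument. The first one concerns thick sets. We write $\Phi^{-1}(t)=\inf\{r\ge0:\Phi(r)\ge t\}$.

\begin{theorem}\label{th1}
Let $V$ satisfy \eqref{weights}, where
\begin{equation}\label{compat}
\Psi(\Phi^{-1}(t))=O(t^{2\kappa})\quad\text{as } t\to\infty .
\end{equation}
Then \eqref{spec} holds for every thick set. More precisely, there is $C_0=C_0(\Phi,\Psi,\kappa)$ such that \eqref{thick} implies
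\begin{equation}\label{th1-est}
\|\phi\|_{L^2(\R)}\le
\exp\Big(C_0|\log\delta|\big(1+a\sqrt{\Psi(a)}+a\lambda^\kappa\big)\Big)\|\phi\|_{L^2(\omega)},
\qquad \phi\in\Ran P_\lambda .
\end{equation}
In particular, $C=2C_0a|\log\delta|$ is admissible in \eqref{spec} once $\lambda^\kappa\ge a^{-1}+\sqrt{\Psi(a)}$.
\end{theorem}

The hypotheses are weaker than those of \cite[Theorem 1]{MZ25}. There $\Phi$ must grow sub-exponentially, and \eqref{compat} is required with $\Phi^{-1}(t)(1+o(1))$ in place of $\Phi^{-1}(t)$.

In the second theorem the scale and the density of the sensor set vary. Let $\langle x\rangle=(1+x^2)^{1/2}$, $s\le1$, and $\tau\ge0$. A measurable set $\omega$ is \emph{$(s,\tau)$-thick} if, for some $D>0$ and $0<\gamma<1/2$,
\begin{equation}\label{gen-thick}
|\omega\cap J_x|\ge\gamma^{\langle x\rangle^\tau}|J_x|\quad\text{for all }x\in\R,
\qquad J_x=[x-D\langle x\rangle^s,\,x+D\langle x\rangle^s].
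\end{equation}

\begin{theorem}\label{th2}
Let $V$ satisfy \eqref{power} and let $\omega$ satisfy \eqref{gen-thick}. Then \eqref{spec} holds with $C=C_0|\log\gamma|$ and
\[
\kappa=\begin{cases}
\dfrac{\tau}{\beta_1}+\dfrac{s}{\beta_1}+\dfrac{\beta_2}{2\beta_1},&\dfrac{\beta_1-\beta_2}{2}\le s\le1,\\[3mm]
\dfrac{\tau}{\beta_1}+\dfrac12,& s<\dfrac{\beta_1-\beta_2}{2}.
\end{cases}
\]
For $\lambda\ge1$ the constant $C_0$ depends only on $\beta_1,\beta_2,c_1,c_2,s,D$. For $\lambda<1$ it may also depend on $\tau$.
\end{theorem}

The thresholds for $\lambda$ in these two theorems affect only the uniformity of the constants in $a$ and $\tau$. They are not written out in \cite{MZ25}, but Example \ref{ex-const} shows that some such thresholds are necessary. The third theorem makes no assumption on how $\omega$ is distributed.

\begin{theorem}\label{th3}
Let $V$ satisfy \eqref{power} and let $|\omega|>0$. Then, with $C=C(\beta_1,\beta_2,c_1,c_2,\omega)$,
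\[
\|\phi\|_{L^2(\R)}\le\exp\Big(C\lambda^{\frac1{\beta_1}+\frac{\beta_2}{2\beta_1}}\log(\lambda+1)\Big)\|\phi\|_{L^2(\omega)},
\qquad\phi\in\Ran P_\lambda .
\]
\end{theorem}

All three theorems come from one inequality on an interval $I$, Lemma \ref{l-main}. Its proof has two steps. First, by Rolle's theorem, a function $g$ with $4n$ zeros in $I$ is controlled by $H^ng$. Second, a function that is small on a set $E\subset I$ can be given $4n$ zeros by adding a small multiple of $P_\Lambda\chi$. Here $\chi$ is a sine wave whose phase advances only on $E$, and $\Lambda$ is of order $(n/|E|)^2$. The spectral theorem bounds $H^nP_\Lambda\chi$, so the potential is never differentiated.

We now compare this with earlier work. The proof in \cite{MZ25} extends $\phi$ to a solution of an elliptic equation in the plane. Following Kenig, Silvestre, and Wang \cite{KSW15}, it uses a positive multiplier, a stream function, and a $\bar\partial$-equation to obtain a holomorphic function, to which an estimate from potential theory is applied. It localizes $\phi$ by the Agmon and Lieb--Thirring inequalities. The preceding one-dimensional results of Alessandrini and Escauriaza \cite{AE08}, Su, Sun, and Yuan \cite{SSY25}, and Wang \cite{W25} also pass through the plane. For growing potentials in $\R^d$ with additional regularity, see \cite{DSV24,ZZ23,Zhu24}. Of the tools just listed we keep only the positive multiplier. The planar Cauchy uniqueness lemma of \cite{MZ25}, which is of independent interest, is neither used nor reproved here.

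Our ingredients have classical sources. Rolle's theorem for a factorized differential operator goes back to P\'olya \cite{P22}. Following the zeros of successive derivatives on one side of a point is a device of Bang; see Nazarov, Sodin, and Volberg \cite[\S3]{NSV04}. For $V=0$, Lemma \ref{l-main} is an $L^2$ version of the Remez inequality with remainder \cite[(4.1)]{NSV04}, which is proved by Lagrange interpolation. That interpolation argument is applied to spectral inequalities in \cite[Lemma A.1]{Mar26} and \cite[Appendix A]{FUP26}. Counting sign changes against an oscillating function is Chebyshev's alternation argument, and summing local estimates with the help of Bernstein's inequality follows \cite{K01}. The step that we have not seen elsewhere is the use of $P_\Lambda\chi$ in place of an interpolating polynomial.

Much of the interest in \eqref{spec} comes from control theory. When $\kappa<1$, the Lebeau--Robbiano method \cite{LR95,NTTV20} turns it into null controllability of $\partial_t+H$ from $\omega$ in any positive time.

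Section \ref{s-local} contains the local inequality. We sum it over intervals and prove Theorem \ref{th1} in Section \ref{s-thick}. Theorems \ref{th2} and \ref{th3} are derived in Section \ref{s-power}. Constants $C,C_1$ are independent of $\lambda$ and $\phi$, and $C$ may change between occurrences. A norm without a subscript is that of $L^2(\R)$.

\section{Propagation of smallness on an interval}\label{s-local}
In this section and in Subsection \ref{ss-sum} we assume only that $0\le V\in L^1_{\rm loc}(\R)$. The operator $H$ is defined by the quadratic form $Q[f]=\int(|f'|^2+V|f|^2)$. For $f\in\Ran P_\lambda$ and for $\chi$ in the form domain, the spectral theorem gives
\begin{equation}\label{spectral}
\|H^nf\|\le\lambda^n\|f\|,\qquad Q[f]\le\lambda\|f\|^2,\qquad
\|\chi-P_\lambda\chi\|^2\le Q[\chi]/\lambda .
\end{equation}
Let $\mathcal B$ be the space of real-valued functions that lie in $\Ran P_\lambda$ for some $\lambda$. Both $H$ and $P_\lambda$ commute with complex conjugation, and $H$ maps $\mathcal B$ to itself. If $f\in\mathcal B$, then $f''=Vf-Hf$ is locally integrable, so $f$ and $f'$ are locally absolutely continuous.

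Throughout the section we fix an interval $I=[b,c]$ and an integer $n\ge1$ such that
\begin{equation}\label{n-large}
|I|\int_IV\le n^2 .
\end{equation}

\subsection{Auxiliary estimate}
We begin with functions that have many zeros.

\begin{lemma}\label{l-zeros}
If $g\in\mathcal B$ has at least $4n$ distinct zeros in $I$, then
\[
\|g\|_{L^2(I)}\le\Big(\frac{4|I|}{n}\Big)^{2n}\|H^ng\|_{L^2(I)} .
\]
\end{lemma}

\begin{proof}
Let $w$ solve $w''=Vw$ on $I$ with $w(b)=1$ and $w'(b)=0$. Since $V\ge0$, the function $w$ is positive and nondecreasing. The quotient $q=w'/w\ge0$ satisfies $q'+q^2=V$ and $q(b)=0$. Hence $\int_Iq^2\le\int_IV$, and by the Cauchy--Schwarz inequality and \eqref{n-large},
\begin{equation}\label{w-bound}
1\le w\le\exp\int_Iq\le e^n\quad\text{on }I .
\end{equation}
Define the continuous functions $g_{2k}=(-H)^kg$ and $g_{2k+1}=g_{2k}'-qg_{2k}$. Then
\[
(g_{2k}/w)'=g_{2k+1}/w,\qquad (wg_{2k+1})'=(wg_{2k}'-w'g_{2k})'=wg_{2k+2}.
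\]
In other words, $(w_jg_j)'=w_jg_{j+1}$, where $w_j=1/w$ for even $j$ and $w_j=w$ for odd $j$.

We claim that if $x\in I$ and $g_j$ has $k\ge1$ distinct zeros in $[x,c]$, then
\begin{equation}\label{claim}
|g_j(x)|\le\int_x^c\frac{w(y)}{w(x)}\,\frac{(y-x)^{k-1}}{(k-1)!}\,|g_{j+k}(y)|\,dy .
\end{equation}
Let $z$ be the smallest of these $k$ zeros. We integrate $(w_jg_j)'$ over $[x,z]$. As $w$ is nondecreasing, $w_j(t)/w_j(x)\le w(t)/w(x)$ for $t\ge x$, and therefore
\begin{equation}\label{step}
|g_j(x)|\le\int_x^z\frac{w(t)}{w(x)}\,|g_{j+1}(t)|\,dt .
\end{equation}
This proves \eqref{claim} for $k=1$. If $k>1$, Rolle's theorem applied to $w_jg_j$ gives $k-1$ distinct zeros of $g_{j+1}$ in $[z,c]$. They lie in $[t,c]$ for every $t\in[x,z]$. By induction on $k$, we may bound $|g_{j+1}(t)|$ in \eqref{step} by means of \eqref{claim}, which gives
\[
|g_j(x)|\le\int_x^c\int_t^c\frac{w(y)}{w(x)}\,\frac{(y-t)^{k-2}}{(k-2)!}\,|g_{j+k}(y)|\,dy\,dt .
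\]
Integrating in $t$ first, we obtain \eqref{claim}.

Now let $x\in I$. One of the intervals $[b,x]$ and $[x,c]$ contains $2n$ zeros of $g$. If it is $[x,c]$, then \eqref{w-bound} and \eqref{claim} yield
\[
|g(x)|\le\frac{e^n|I|^{2n-1}}{(2n-1)!}\int_I|H^ng| .
\]
If it is $[b,x]$, the same bound follows by reflecting $g$ and $V$ about the midpoint of $I$. The lemma now follows from the Cauchy--Schwarz inequality, because $2n\le e^n$ and $(2n)!\ge(2n/e)^{2n}$ imply
\[
\frac{e^n}{(2n-1)!}\le\Big(\frac{e^2}{2n}\Big)^{2n}\le\Big(\frac4n\Big)^{2n}.\qedhere
\]
\end{proof}

\subsection{Main lemma}
We now replace the zeros by smallness on a measurable set.

\begin{lemma}\label{l-main}
Let $E\subset I$ be measurable with $|E|\ge\delta|I|>0$. Then every $f\in\mathcal B$ satisfies
\begin{equation}\label{main}
\|f\|_{L^2(I)}\le\Big(\frac{1440}{\delta}\Big)^{3n}\|f\|_{L^2(E)}
+\Big(\frac{4|I|}{n}\Big)^{2n}\|H^nf\|_{L^2(I)} .
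\end{equation}
\end{lemma}

\begin{proof}
Put
\[
h=\frac{|E|}{8n},\qquad m(x)=|E\cap(-\infty,x]|,\qquad \chi(x)=\sin\frac{2\pi m(x)}{h}.
\]
The function $m$ is Lipschitz, with $m'=\mathbf 1_E$ almost everywhere. Thus $\chi$ is Lipschitz, vanishes outside $I$, and satisfies $|\chi'|\le(2\pi/h)\mathbf 1_E$. By \eqref{n-large},
\[
Q[\chi]\le\frac{(16\pi n)^2}{|E|}+\frac{n^2}{|I|}\le\frac{(60n)^2}{|E|}.
\]
Take any $\eps>6|E|^{-1/2}\|f\|_{L^2(E)}$ and set
\[
\Lambda=\Big(\frac{360n}{|E|}\Big)^2,\qquad \psi=P_\Lambda\chi,\qquad g=\psi+f/\eps\in\mathcal B .
\]
By \eqref{spectral} we have $\|\psi-\chi\|\le|E|^{1/2}/6$, and so
\begin{equation}\label{close}
\int_E|g-\chi|^2\le\frac{|E|}{9}.
\end{equation}

This forces $g$ to have many zeros. Choose points $x_0<\dots<x_{8n}$ in $I$ with $m(x_j)=jh$. Suppose that $g$ has no zero in $(x_{j-1},x_j)$. Then it has constant sign there, so on this interval $|g-\chi|$ dominates either the positive part $\chi_+$ or the negative part $\chi_-$. The substitution $t=m(x)$ gives
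\[
\int_{E\cap(x_{j-1},x_j)}|g-\chi|^2\ge\int_0^h\Big(\sin\frac{2\pi t}{h}\Big)_\pm^2\,dt=\frac h4=\frac{|E|}{32n}.
\]
By \eqref{close}, this happens for at most $32n/9<4n$ of the $8n$ intervals. Hence $g$ has at least $4n$ distinct zeros in $I$.

We apply Lemma \ref{l-zeros} to $g$. Since $f=\eps(g-\psi)$, $\|H^n\psi\|\le\Lambda^n\|\psi\|$, and $\|\psi\|\le\|\chi\|\le|I|^{1/2}$, we get
\begin{align*}
\|f\|_{L^2(I)}
&\le\eps\|\psi\|+\Big(\frac{4|I|}{n}\Big)^{2n}\Big(\eps\Lambda^n\|\psi\|+\|H^nf\|_{L^2(I)}\Big)\\
&\le2\eps|I|^{1/2}\Big(\frac{1440}{\delta}\Big)^{2n}+\Big(\frac{4|I|}{n}\Big)^{2n}\|H^nf\|_{L^2(I)} .
\end{align*}
Let $\eps$ decrease to $6|E|^{-1/2}\|f\|_{L^2(E)}$. Since $12\delta^{-1/2}\le(1440/\delta)^n$, this proves \eqref{main}.
\end{proof}

\section{Spectral inequalities: thick sets}\label{s-thick}
\subsection{Localization and summation}\label{ss-sum}
At least half of the mass of a function in $\Ran P_\lambda$ lies in the set $\{V<2\lambda\}$. It is therefore enough to apply Lemma \ref{l-main} there.

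\begin{lemma}\label{l-global}
Let $\lambda>0$, $N\ge1$, and $0<\delta\le1/2$. Suppose that $\{V<2\lambda\}$ is covered by a family of compact intervals $I$ of positive length, each satisfying
\[
|\omega\cap I|\ge\delta|I|,\qquad |I|\int_I(V+\lambda)\le N^2 .
\]
Suppose also that the family is finite, or that no point belongs to more than two of its intervals. Then
\[
\|\phi\|\le\delta^{-326N}\|\phi\|_{L^2(\omega)},\qquad\phi\in\Ran P_\lambda .
\]
\end{lemma}

\begin{proof}
Among three intervals with a common point, one is contained in the union of the other two. After discarding redundant intervals from a finite family, we may thus assume in both cases that no point is covered more than twice. Treating the real and imaginary parts separately, we may also assume that $\phi$ is real. By \eqref{spectral},
\[
\int_{\{V\ge2\lambda\}}\phi^2\le\frac{Q[\phi]}{2\lambda}\le\frac12\|\phi\|^2 .
\]
Let $n=\lceil8N\rceil\le9N$. Every interval of the family satisfies \eqref{n-large} and $4|I|/n\le(4\lambda)^{-1/2}$. We square \eqref{main} with $E=\omega\cap I$ and sum over the family:
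\[
\|\phi\|^2\le2\sum_I\|\phi\|_{L^2(I)}^2
\le8\Big(\frac{1440}{\delta}\Big)^{6n}\|\phi\|^2_{L^2(\omega)}+8(4\lambda)^{-2n}\|H^n\phi\|^2 .
\]
By \eqref{spectral}, the last term is at most $8\cdot16^{-n}\|\phi\|^2\le\frac12\|\phi\|^2$. Hence $\|\phi\|\le4(1440/\delta)^{3n}\|\phi\|_{L^2(\omega)}$. It remains to note that $4\le\delta^{-2}$ and $1440\le\delta^{-11}$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
We may assume that $\lambda\ge\Phi(0)$, since otherwise $\Ran P_\lambda=\{0\}$. In this range \eqref{th1-est} implies \eqref{spec}. Put
\[
R=\max\{a,\Phi^{-1}(2\lambda)\},\qquad N=1+a\sqrt{\Psi(R)+\lambda}.
\]
Then $\{V<2\lambda\}\subset[-R,R]$. Taking $t=\Phi(r)$ in \eqref{compat} and letting $r\to\infty$ shows that $\kappa\ge1/2$. Thus \eqref{compat} gives $N\le C(1+a\sqrt{\Psi(a)}+a\lambda^\kappa)$ with $C=C(\Phi,\Psi,\kappa)$. It suffices to prove that, with an absolute constant $C$,
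\begin{equation}\label{goal}
\|\phi\|\le\delta^{-CN}\|\phi\|_{L^2(\omega)} .
\end{equation}
For $\delta\le1/2$ this is Lemma \ref{l-global}, applied to a finite cover of $[-R,R]$ by subintervals of length $a$.

It remains to obtain the factor $|\log\delta|$ when $\delta>1/2$. Let $\eta=1-\delta\le|\log\delta|$. By \eqref{thick}, an interval of length at most $a$ meets $\R\setminus\omega$ in measure at most $\eta a$. If $\eta N\ge1/4$, cover $[-R,R]$ by finitely many subintervals of length $2\eta a$. The set $\omega$ fills at least half of each. Lemma \ref{l-global}, with $1/2$ and $4\eta N$ in place of $\delta$ and $N$, then gives \eqref{goal}.

If $\eta N<1/4$, partition $\R$ into intervals $I$ of length $a$. On each of them we have $\sup_I|\phi|^2\le\int_I(a^{-1}|\phi|^2+2|\phi\phi'|)$. Since $\|\phi'\|\le\sqrt\lambda\,\|\phi\|$ by \eqref{spectral}, summation gives
\[
\|\phi\|_{L^2(\R\setminus\omega)}^2\le\eta(1+2a\sqrt\lambda)\|\phi\|^2\le2\eta N\|\phi\|^2 .
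\]
Hence $\|\phi\|\le(1-2\eta N)^{-1/2}\|\phi\|_{L^2(\omega)}\le e^{2\eta N}\|\phi\|_{L^2(\omega)}$, and \eqref{goal} follows. \qed

\subsection{Examples}
The first two examples lie outside the hypotheses of \cite[Theorem 1]{MZ25}. The third explains the thresholds for $\lambda$ in Theorems \ref{th1} and \ref{th2}.

\begin{example}
If $e^{|x|^p}\le V(x)\le e^{b|x|^p}$ with $p,b\ge1$, then Theorem \ref{th1} applies with $\kappa=b/2$.
\end{example}

\begin{example}
Suppose that $V\ge0$ has average at most $M$ on each interval $[ka,(k+1)a]$, $k\in\mathbb Z$, and that \eqref{thick} holds with $\delta\le1/2$. Lemma \ref{l-global} gives
\[
\|\phi\|\le\delta^{-326(1+a\sqrt{\lambda+M})}\|\phi\|_{L^2(\omega)},\qquad\phi\in\Ran P_\lambda .
\]
For $V=0$ this is Kovrijkine's $L^2$ estimate \cite{K01}, up to the absolute constants. Bounded potentials were treated in \cite{SSY25}.
\end{example}

\begin{example}\label{ex-const}
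Let $\phi$ be the ground state, $\lambda$ its eigenvalue, and $\omega=a\mathbb Z+[a/4,3a/4]$. Then \eqref{thick} holds with $\delta=1/2$. The ratio $\|\phi\|/\|\phi\|_{L^2(\omega)}$ tends to $\sqrt2$ as $a\to0$, and for $V=1+x^2$ it is at least $e^{a^2/32}$. So, at fixed $\lambda$, the bound $\exp(C_0a|\log\delta|\lambda^\kappa)$ with $C_0$ independent of $a$ fails for both small and large $a$.

The same set is $(0,\tau)$-thick for every $\tau\ge0$, with $D=a/2$ and $\gamma=1/4$. If $V$ satisfies \eqref{power} and has ground state energy $\lambda<1$, then $\lambda^\kappa\to0$ in Theorem \ref{th2} as $\tau\to\infty$. The ratio of the norms is a fixed number greater than $1$, so in this case $C_0$ must depend on $\tau$.
\end{example}

\section{Spectral inequalities: potentials of polynomial growth}\label{s-power}
Assume \eqref{power}, which forces $\beta_1\le\beta_2$. It is enough to consider $\lambda\ge1$. Indeed, $\Ran P_\lambda$ is trivial for $\lambda<c_1$, and for $c_1\le\lambda<1$ we use the inequality for $\Ran P_1$ and enlarge the constant. We have
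\[
\{V<2\lambda\}\subset[-R,R],\qquad R=(2\lambda/c_1)^{1/\beta_1}.
\]

\subsection{Proof of Theorem \ref{th2}}
Write $\kappa=\tau/\beta_1+\sigma$, where $\sigma=\max\{\frac12,\frac{2s+\beta_2}{2\beta_1}\}$. In this proof $C$ and $C_1$ depend only on $\beta_1,\beta_2,c_1,c_2,s,D$.

By compactness, finitely many of the intervals $J_x$ with $|x|\le R$ cover $[-R,R]$. For such $x$ we have $1\le\langle x\rangle\le C_1\lambda^{1/\beta_1}$. Since $s\le1$, every $y\in J_x$ satisfies $1+|y|\le(2+D)\langle x\rangle$. Therefore
\[
|J_x|\int_{J_x}(V+\lambda)\le C\big(\langle x\rangle^{2s+\beta_2}+\lambda\langle x\rangle^{2s}\big)
\le C\Big(1+\lambda^{\frac{2s+\beta_2}{\beta_1}}+\lambda+\lambda^{\frac{2s+\beta_1}{\beta_1}}\Big)\le C\lambda^{2\sigma}.
\]
By \eqref{gen-thick}, Lemma \ref{l-global} applies with $N=C\lambda^\sigma$ and $|\log\delta|=C_1^\tau\lambda^{\tau/\beta_1}|\log\gamma|$. It gives
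\[
\|\phi\|\le\exp\big(CC_1^\tau|\log\gamma|\,\lambda^\kappa\big)\|\phi\|_{L^2(\omega)} .
\]
This is the required inequality, and its constant is uniform for $\tau\le1+\beta_2/2$. For larger $\tau$, a uniform constant comes from \eqref{single} below, which is proved independently. That estimate applies with $r=D$, by \eqref{gen-thick} at $x=0$, and for these $\tau$ we have
\[
\lambda^{\frac1{\beta_1}+\frac{\beta_2}{2\beta_1}}\log(\lambda+1)\le\lambda^{\frac\tau{\beta_1}+\frac12}\le\lambda^\kappa .
\]
The theorem follows. \qed

\subsection{Proof of Theorem \ref{th3}}
Choose $r>0$ and $0<\gamma<1/2$ such that $|\omega\cap[-r,r]|\ge2\gamma r$. We apply Lemma \ref{l-global} to the single interval $I=[-R',R']$, where $R'=\max\{R,r\}\le C\lambda^{1/\beta_1}$. Since $|I|\int_I(V+\lambda)\le C\lambda^{(2+\beta_2)/\beta_1}$, we may take
\[
N=C\lambda^{\frac1{\beta_1}+\frac{\beta_2}{2\beta_1}},\qquad\delta=\gamma r/R' .
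\]
Then $|\log\delta|\le C|\log\gamma|\log(\lambda+1)$, and hence
\begin{equation}\label{single}
\|\phi\|\le\exp\Big(C|\log\gamma|\,\lambda^{\frac1{\beta_1}+\frac{\beta_2}{2\beta_1}}\log(\lambda+1)\Big)\|\phi\|_{L^2(\omega)},
\end{equation}
where $C$ depends only on $\beta_1,\beta_2,c_1,c_2$, and $r$. \qed

\end{document}
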